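\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\entropy}{\mathsf{h}}
\newcommand{\press}{\mathsf{P}}
\newcommand{\diag}{\mathsf{D}}
\newcommand{\intd}{\,\mathsf{d}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{A short proof of uniqueness of equilibrium states\\ for some intermediate beta transformations}
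\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carapezza, L\'opez and Robertson showed that H\"older potentials on an intermediate beta shift have unique equilibrium states when $\beta > 2$ and the orbit of $0$ stays away from $1$.
We give a short proof of their theorem that relies only on textbook ergodic theory.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $T$ be a continuous map of a compact metric space and let $\phi$ be a continuous real function on that space, called the \define{potential}.
An \define{equilibrium state} for $\phi$ is a $T$ invariant Borel probability measure $\mu$ that makes
\[
\entropy(T,\mu) + \int \phi \intd\mu
\]
as large as possible, where $\entropy$ denotes measure-theoretic entropy.

This note concerns the \define{intermediate beta transformations} $F(x) = \beta x + \alpha \bmod 1$ of $[0,1)$, where $0 \le \alpha < 1$ and $\beta > 2$.
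With $\ell = \lceil \alpha + \beta \rceil - 1$, the branches of $F$ are defined on the intervals
\[
J_i = \{ x \in [0,1) : i \le \beta x + \alpha < i+1 \}, \qquad 0 \le i \le \ell.
\]
The \define{itinerary} of $x$ is the sequence $\Omega(x) \in \{0,\dots,\ell\}^\N$ whose $n$th letter is $i$ when $F^{n-1}(x) \in J_i$.
The closure $\Sigma$ of the set of itineraries, with the shift map $\sigma$, is the \define{intermediate beta shift}.
Let $a$ and $b$ be its lexicographically least and greatest elements and put
\[
\diag(a) = \{ n \in \N : b_1 \cdots b_n \textup{ occurs in } a \}.
\]
We give a new proof of the main theorem of \cite{CLR}.

\begin{theorem}[Carapezza, L\'opez and Robertson]
\label{thm:main}
Suppose that $0 \le \alpha < 1$, that $\beta > 2$ and that $\diag(a)$ is bounded.
Then every H\"older continuous $\phi : \Sigma \to \R$ has exactly one equilibrium state on $(\Sigma,\sigma)$.
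\end{theorem}

For $\alpha = 0$ and any $\beta > 1$, uniqueness is due to Walters~\cite{Wal78} for Lipschitz potentials and to Climenhaga and Thompson~\cite{CT} for H\"older potentials.
The proof of Theorem~\ref{thm:main} in \cite{CLR} presents $\Sigma$ by an infinite labeled graph and applies the uniqueness criterion \cite[Theorem~C]{CT}.
Its main step is a pressure gap: the upper limit of the averages of $\phi$ along $b$ is less than the pressure.
That step uses two edited copies of $b$, a division into cases, a positive entropy theorem for shifts with specification, and binomial estimates.
Climenhaga and Cyr~\cite{CC} obtain pressure gaps for other shifts, also by counting edited words.

The proof below needs neither the graph, nor the pressure gap, nor the criterion of \cite{CT}.
It rests on a weighted form of the Kraft--McMillan inequality~\cite{McM}, proved by canceling a generating function from both sides of an inequality (Lemma~\ref{lem:kraft}).
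Three applications of that lemma show that the prefixes of $a$ have finite total weight, that the prefixes of $b$ do too, and that the normalized partition sums are bounded.
Two distinct ergodic equilibrium states would make these sums unbounded.

Several ingredients come from earlier work, and we prove each in the form we need.
The intervals $K(w)$ of Section~\ref{sec:beta} go back to Hofbauer~\cite{Hof}.
Splitting a prefix of $b$ off the end of a word, and lowering a letter of $b$, are ideas found in \cite{CT,CLR}, and the expansion argument in Lemma~\ref{lem:glue} is the one in \cite[Section~3]{CLR}.
Inoquio-Renteria and Rivera-Letelier~\cite{IR} used generating functions of freely concatenable orbit segments to estimate pressure.
Lemma~\ref{lem:entropy} is an entropy estimate of Bowen~\cite{Bow}, and joining words typical for two measures at a varying position is the method of Pavlov~\cite{Pav17,Pav19}.
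Our contribution is the proof of Proposition~\ref{prop:sum}, which replaces the main step of \cite{CLR}, and the direct route from it to uniqueness.

Section~\ref{sec:preliminaries} fixes notation and lists the standard facts we quote.
Section~\ref{sec:beta} describes the language of $\Sigma$, and Section~\ref{sec:proof} proves the theorem.
The hypotheses of Theorem~\ref{thm:main} are in force throughout.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Subshifts}

The \define{prefixes} of a word or sequence $x$ are the words $x_1^n = x_1 \cdots x_n$, including the empty word.
The \define{language} $\lang$ consists of the prefixes of members of $\Sigma$, or equivalently of itineraries.
It is closed under taking subwords.
We write $|w|$ for the length of $w$ and $[w]$ for the \define{cylinder} of members of $\Sigma$ with prefix $w$.
For $\cV,\cW \subset \lang$ put
\[
\cW_n = \{ w \in \cW : |w| = n \},
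\qquad
\cV\cW = \{ vw : v \in \cV,\ w \in \cW \} \cap \lang,
\]
and let $\cW_{\le n} = \cW_0 \cup \dots \cup \cW_n$.

\subsection{Pressure}

Let $S_n \phi = \sum_{i=0}^{n-1} \phi \circ \sigma^i$.
The \define{weights} of a word $w \in \lang$ and of a set $\cW \subset \lang$ are
\[
\omega(w) = \sup_{x \in [w]} \exp S_{|w|}\phi(x),
\qquad
\omega(\cW) = \sum_{w \in \cW} \omega(w).
\]
The oscillation of $\phi$ on cylinders of length $k$ decays geometrically in $k$.
Summing over $k$ gives a constant $V$ that bounds the oscillation of $S_{|w|}\phi$ on $[w]$ for every $w$.
This is the \define{Bowen property}, and it implies
\begin{equation}
\label{eqn:mult}
\omega(vw) \le \omega(v)\,\omega(w) \le e^{2V} \omega(vw)
\end{equation}
whenever $vw \in \lang$.
In particular $\omega(\cV\cW) \le \omega(\cV)\,\omega(\cW)$.

We quote three standard facts from \cite[Chapters~4 and~9]{Wal82}.
First, every invariant probability $\mu$ on $\Sigma$ satisfies
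\begin{equation}
\label{eqn:entropy}
\entropy(\sigma,\mu) = \inf_{n \ge 1} \frac{1}{n} \sum_{w \in \lang_n} -\mu[w] \log \mu[w],
\end{equation}
where, as in all such sums, terms of measure zero are omitted.
Second, the \define{pressure} $\press(\phi) = \lim_n \frac{1}{n} \log \omega(\lang_n)$ is the supremum of $\entropy(\sigma,\mu) + \int \phi \intd\mu$ over these measures.
Third, since entropy is finite and upper semicontinuous by \eqref{eqn:entropy}, the equilibrium states form a nonempty compact convex set whose extreme points are ergodic.

It is therefore enough to rule out two distinct ergodic equilibrium states.
Subtracting a constant from $\phi$ does not change its equilibrium states, so we assume from now on that $\press(\phi) = 0$.

\section{Intermediate beta transformations}
\label{sec:beta}

\subsection{Interval description}

Each branch of $F$ is increasing, so $\Omega$ preserves order.
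Hence $a = \Omega(0)$ and $b = \lim_{x \nearrow 1} \Omega(x)$.
We use four subsets of $\lang$, each of which contains the empty word by convention.
\begin{itemize}
\item $\cA$ and $\cB$ are the sets of prefixes of $a$ and of $b$ respectively.
\item $\cG$ is the set of words whose last letter can be increased to give another word of $\lang$.
\item $\cH$ is the set of words whose last letter can be decreased to give another word of $\lang$.
\end{itemize}
For $w \in \lang$ let $K(w) = \{ F^{|w|}(x) : \Omega(x) \in [w] \}$.
Since $\Omega \circ F = \sigma \circ \Omega$ we have
\begin{equation}
\label{eqn:follow}
wv \in \lang \iff v \textup{ is a prefix of } \Omega(y) \textup{ for some } y \in K(w).
\end{equation}

\begin{lemma}
\label{lem:interval}
For $w \in \lang$ the set $K(w)$ is a nonempty interval $[F^m(0),q)$ for some $m \ge 0$ and $q \le 1$.
If $w \in \cG$ then $q = 1$, and if $w \in \cH$ then $0 \in K(w)$.
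\end{lemma}
\begin{proof}
For the empty word the interval is $[0,1)$, and $K(wi) = F(K(w) \cap J_i)$ for each letter $i$.
The left endpoint of $K(w) \cap J_i$ is either that of $K(w)$, or else $i > 0$ and it is that of $J_i$, which $F$ sends to $0$.
The first statement follows by induction.

Suppose $wi, wj \in \lang$ with $i < j$.
The interval $K(w)$ meets both $J_i$ and $J_j$, so it extends to the right end of $J_i$, where $F$ tends to $1$, and contains the left endpoint of $J_j$, where $F$ vanishes.
Thus $\sup K(wi) = 1$ and $0 \in K(wj)$.
\end{proof}

\subsection{Splitting and joining words}

\begin{lemma}
\label{lem:split}
$\lang = \cG\cB = \cH\cA$.
\end{lemma}
\begin{proof}
Write $w \in \lang$ as $gs$, where $g$ is its longest prefix in $\cG$.
By Lemma~\ref{lem:interval} and \eqref{eqn:follow} we have $g b_1^k \in \lang$ for all $k$.
If $s \notin \cB$, let $k$ be the first index with $s_k \ne b_k$.
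Then $s_k < b_k$ because $b$ is the greatest element of $\Sigma$.
So the last letter of $g s_1^k$ can be increased, contrary to the choice of $g$.
This proves $\lang = \cG\cB$.
The same argument with $\cH$ and $a$ in place of $\cG$ and $b$, and the order reversed, proves $\lang = \cH\cA$.
\end{proof}

As $\diag(a)$ is bounded, we can fix $L \in \N$ such that $b_1^L$ does not occur in $a$.

\begin{lemma}
\label{lem:glue}
There is a word $u$, not occurring in $a$, such that $guv \in \lang$ for all $g \in \cG$ and $v \in \lang$.
\end{lemma}
\begin{proof}
Start with $w = b_1^L$ and append letters as follows.
If $K(w)$ meets at most two of the intervals $J_i$, append a letter $i$ for which $J_i$ contains at least half of $K(w)$.
This multiplies the length of $K(w)$ by at least $\beta/2 > 1$, so eventually $K(w)$ meets three of the intervals.
It then contains some $J_i$ with $0 < i < \ell$, and $u = wi$ satisfies $K(u) = [0,1)$.
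Since $u$ begins with $b_1^L$ it does not occur in $a$.

Given $v \in \lang$, by \eqref{eqn:follow} we have $uv \in \lang$, so some $y$ has an itinerary beginning with $uv$.
The itinerary $\sigma^m(a)$ of $F^m(0)$ begins with a word of length $L$ smaller than $b_1^L$, so $F^m(0) < y$ for all $m \ge 0$.
Lemma~\ref{lem:interval} gives $y \in K(g)$ for every $g \in \cG$, whence $guv \in \lang$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $u$ as in Lemma~\ref{lem:glue} and put $C = e^{4V}/\omega(u)$.
Applying \eqref{eqn:mult} twice gives
\begin{equation}
\label{eqn:glue}
\omega(g)\,\omega(v) \le C\,\omega(guv)
\end{equation}
for all $g \in \cG$ and $v \in \lang$.

\subsection{Upper bounds on weights}

\begin{lemma}
\label{lem:kraft}
Let $\cW \subset \cG$.
If each word can be written in at most $M$ ways as $guv$ with $g \in \cW$ and $v \in \lang$, then $\omega(\cW) \le CM$.
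\end{lemma}
\begin{proof}
For $0 < t < 1$ the sum $Z(t) = \sum_{v \in \lang} \omega(v) t^{|v|}$ is positive, and it is finite because $\press(\phi) = 0$.
By \eqref{eqn:glue},
\[
Z(t) \sum_{g \in \cW} \omega(g)\, t^{|gu|}
\le
C \sum_{g \in \cW} \sum_{v \in \lang} \omega(guv)\, t^{|guv|}
\le
CM\, Z(t).
\]
Cancel $Z(t)$ and let $t \nearrow 1$.
\end{proof}

\begin{proposition}
\label{prop:sum}
The quantities $\omega(\cA)$, $\omega(\cB)$ and $Q = \sup_{n \ge 0} \omega(\lang_n)$ are finite.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:kraft} once for each quantity.

If $guv = g'uv'$ with $g,g' \in \cA$, then $|g|$ and $|g'|$ differ by less than $|u|$, since otherwise $u$ would occur in $a$.
So the lemma applies to $\cA \cap \cG$ with $M = |u|$.
By Lemma~\ref{lem:split} and the choice of $L$ we have $\cA \subset (\cA \cap \cG)\,\cB_{\le L}$.
The set $\cB_{\le L}$ is finite, so $\omega(\cA) < \infty$.

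For each nonempty $h \in \cB \cap \cH$ decrease the last letter of $h$ to get a word $h^- \in \lang$, which necessarily lies in $\cG$.
If a word begins with $h^-$ then $|h|$ is the first index at which it differs from $b$, so the word determines $h$.
Hence the words $h^-$ are distinct and the lemma applies to them with $M = 1$.
Splitting off the last letter in \eqref{eqn:mult} gives $\omega(h) \le e^{2V + 2\|\phi\|_\infty} \omega(h^-)$, so $\omega(\cB \cap \cH) < \infty$.
By Lemma~\ref{lem:split} we have $\cB \subset (\cB \cap \cH)\,\cA$, so $\omega(\cB) < \infty$.

Finally, the lemma applies to each $\cG_n$ with $M = 1$.
From $\lang = \cG\cB$ we get
\[
\omega(\lang_n) \le \sum_{k=0}^n \omega(\cG_{n-k})\,\omega(\cB_k) \le C\,\omega(\cB).
\qedhere
\]
\end{proof}

\subsection{Uniqueness}

\begin{lemma}
\label{lem:entropy}
Let $\mu$ be an equilibrium state and let $n \ge 0$.
If $\cW \subset \lang_n$ and $\theta = \sum_{w \in \cW} \mu[w]$ is at least $\frac12$, then $\omega(\cW) \ge 1/(4Q)$.
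\end{lemma}
\begin{proof}
Use \eqref{eqn:entropy} and the bound $S_n \phi \le \log \omega(w)$ on $[w]$, and then Jensen's inequality on $\cW$ and on $\lang_n \setminus \cW$, to get
\begin{align*}
0 = n\,\entropy(\sigma,\mu) + \int S_n\phi \intd\mu
&\le \sum_{w \in \lang_n} \mu[w] \log \frac{\omega(w)}{\mu[w]} \\
&\le \theta \log \frac{\omega(\cW)}{\theta} + (1-\theta) \log \frac{Q}{1-\theta}
\le \log (2Q) + \theta \log \frac{\omega(\cW)}{Q}.
\end{align*}
The last logarithm is at most $0$, so we may replace $\theta$ by $\frac12$ in the final expression.
This gives $\omega(\cW)/Q \ge (2Q)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\mu$ and $\nu$ are distinct ergodic equilibrium states.
Choose a word $p$ with $\mu[p] \ne \nu[p]$ and let $f(w)$ be the number of occurrences of $p$ in $w$.
By the theorems of Birkhoff and Egorov there are sets $X,Y \subset \Sigma$ with $\mu(X), \nu(Y) \ge \frac12$ such that $f(x_1^n)/n$ tends to $\mu[p]$ uniformly on $X$ and to $\nu[p]$ uniformly on $Y$.
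Let $\cX$ and $\cY$ be the sets of prefixes of members of $X$ and of $Y$.
By Lemma~\ref{lem:entropy} every $\cX_n$ and every $\cY_n$ has weight at least $1/(4Q)$.

For $N \in \N$ we estimate in two ways the sum
\[
R_N = \sum \omega(g)\,\omega(v),
\]
taken over all pairs with $g \in \cX \cap \cG$, $v \in \cY$ and $|g| + |v| = N$.

Prefixes of words in $\cX$ lie in $\cX$, so $\cX_{\le N} \subset (\cX_{\le N} \cap \cG)\,\cB$ by Lemma~\ref{lem:split}.
Summing first over $v$, we find
\begin{equation}
\label{eqn:lower}
R_N
\ge \frac{\omega(\cX_{\le N} \cap \cG)}{4Q}
\ge \frac{\omega(\cX_{\le N})}{4Q\,\omega(\cB)}
\ge \frac{N+1}{16Q^2\,\omega(\cB)}.
\end{equation}

On the other hand $f(guv)$ differs from $f(g) + f(v)$ by at most $|u| + |p|$.
The uniform convergence on $X$ and $Y$ therefore gives
\[
f(guv) = \mu[p]\,|g| + \nu[p]\,(N - |g|) + o(N)
\]
as $N \to \infty$, uniformly over the pairs in the sum.
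Since $\mu[p] \ne \nu[p]$, the word $guv$ determines $|g|$ to within $o(N)$.
The word and $|g|$ together determine the pair, so there are numbers $M_N = o(N)$ such that each word in $\lang_{N+|u|}$ equals $guv$ for at most $M_N$ of the pairs.
By \eqref{eqn:glue} and Proposition~\ref{prop:sum},
\[
R_N \le C M_N\, \omega(\lang_{N+|u|}) \le C M_N Q = o(N),
\]
which contradicts \eqref{eqn:lower} for large $N$.
\end{proof}

\end{document}
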